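# Specializations of space curves and flags of Rao modules

Claude

*Autonomous unpublished manuscript*

**Table of contents**

- Introduction
- 0\. Notation and preliminaries: a) Graded modules; b) Curves and strata; c) Resolutions; d) Biliaison
- 1\. The flag condition
- 2\. Two ways of deforming a curve: a) Families of sheaves; b) Killing a submodule; c) Killing a quotient
- 3\. Weak adherence: a) Triangular matrices of relations; b) Construction of the families; c) The criterion; d) The criterion up to biliaison
- 4\. Adherence and irreducible components: a) Counting homomorphisms; b) Adherence; c) Components
- 5\. Examples
- References

## Introduction

Let $H_{d,g}$ be the Hilbert scheme of locally Cohen–Macaulay curves of degree $d$ and genus $g$ in $\mathbf P^3$, over an algebraically closed field $k$ of any characteristic. It is the union of the strata $H_{\gamma,\rho}$ on which the cohomology of the ideal sheaf is constant. Martin-Deschamps and Perrin [MDP] showed that each stratum is governed by the Rao module $M_C=\bigoplus_n H^1\mathcal J_C(n)$. The last step of their programme is to understand how the strata fit together.

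Hartshorne, Martin-Deschamps and Perrin [HMDP] single out the following question. Let $H_0$ and $H$ be components of two strata. Under what necessary and sufficient conditions is $H_0$ *weakly adherent* to $H$, meaning $H_0\cap\overline H\ne\emptyset$, or *adherent* to $H$, meaning $H_0\subset\overline H$?

They give two necessary conditions. Cohomology is semicontinuous, and the general Rao module is a deformation of a subquotient of the special one. Their theory of triads produces a family of curves from any subquotient, but the strata in which this family lands have to be computed case by case.

Answers are known for particular modules. Kleppe [K1], [K2] studies Rao modules of diameter at most two and Buchsbaum curves. Hartshorne, Lella and Schlesinger [HLS] characterize the components of $H_{d,g}$ that contain an extremal curve. Families of constant speciality go back to Ballico and Bolondi [BB].

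We give criteria valid for **arbitrary Rao modules**, in explicit numerical ranges. Let
$$a(n)=h^0\mathcal J_{C_0}(n)-h^0\mathcal J_C(n),\qquad b(n)=h^2\mathcal J_{C_0}(n)-h^2\mathcal J_C(n)$$
be the jumps between $C_0\in H_0$ and $C\in H$. The two necessary conditions combine into one, which we call (F):

> The module $M_0=M_{C_0}$ has submodules $M_1\subset J$ such that $M_1$ has Hilbert function $a$, the quotient $M_0/J$ has Hilbert function $b$, and $J/M_1$ is a limit of Rao modules of curves of $H$.

Here is the idea behind the converse. A map from a free module onto $M_1$ is an extension class. Multiplying it by a parameter $t$ gives a deformation that kills $M_1$ but raises the rank. To return to rank one we divide by a square matrix of relations of $M_1$. This matrix can be chosen so that its restriction to a line is triangular, with distinct linear forms on the diagonal, and then the division creates no torsion. Each row costs one elementary biliaison. A dual construction kills $M_0/J$.

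Section 1 establishes the necessity of (F), and Section 2 describes the two deformations.

Section 3 treats weak adherence. We write $H_{\gamma_0,M_0}$ for the set of curves with postulation character $\gamma_0$ and Rao module $M_0$. Nollet's function $\theta$ (see 0.1) counts, degree by degree, the spare elementary biliaisons between these curves and the minimal curve of their class.

**Theorem 3.4.** *Suppose that $a(n)+b(n-3)\le\theta(n)$ for all $n$. Then $H_{\gamma_0,M_0}$ meets $\overline H$ if and only if (F) holds.*

Corollary 3.5 gives a version whose hypothesis involves only the cohomology of the two strata. Up to biliaison, no hypothesis is needed.

**Theorem 3.6.** *Condition (F) holds if and only if the two strata become weakly adherent after the same ascending biliaisons. The specialization can then be realized by smooth connected curves.*

Section 4 treats adherence and decides which strata give components of $H_{d,g}$. The answer is a stability condition on the Rao module, of the kind considered by King [Ki]. For a module $N$ of finite length $|N|$, put
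$$\alpha(N)=\sum_n \dim N_n\cdot\partial^4h^0_C(n),\qquad \beta(N)=\sum_n\dim N_n\cdot\partial^4h^2_C(n+4).$$
Here $h^i_C(n)=h^i\mathcal J_C(n)$, and $\partial$ is the difference operator. Let $w$ be the maximum of the Rao function.

**Theorem 4.4.** *If $\alpha(N)>8w|N|$ for some submodule $N$ of $M$, or $\beta(Q)>8w|Q|$ for some quotient $Q$, then every curve of $H_{\gamma,M}$ is a limit of curves with a shorter Rao module. If $\alpha(N)\le-5w|N|$ and $\beta(Q)\le-5w|Q|$ for all nonzero submodules and quotients, then $H_{\gamma,\rho}$ is an open subscheme of $H_{d,g}$ near the general curve of $H_{\gamma,M}$.*

For a given module, this settles the question for all postulations outside finitely many bands of explicit width. Theorem 4.2 and Corollary 4.3 give the corresponding results on adherence.

We do not obtain a criterion for every pair of strata. Some hypothesis is needed in Theorem 3.4, since Example 5.4 satisfies (F) without weak adherence. The bands in Theorem 4.4 remain undecided. We also leave aside the connectedness of $H_{d,g}$.

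## 0. Notation and preliminaries

### a) Graded modules

Put $R=k[X,Y,Z,T]$. Modules are graded, homomorphisms have degree $0$, and $\hom=\dim_k\operatorname{Hom}_R$. We write $h_N$ for the Hilbert function of $N$, and $N^*$ for its graded $k$-dual. For a function $f$ on $\mathbf Z$, put $\partial f(n)=f(n)-f(n-1)$ and $|f|=\sum f(n)$.

The letters $F,L,P$ denote free modules of finite rank, and $\mathcal F,\mathcal L,\mathcal P$ the associated sheaves. A free module $F$ has $\partial^4h_F(n)$ generators of degree $n$. Hence
$$\hom(F,N)=\sum_n h_N(n)\,\partial^4h_F(n).\tag{1}$$

Let $W$ have finite length, with $h_W\le w$, and let $F_\bullet$ be its minimal free resolution. Computing Tor with the Koszul complex gives
$$\operatorname{rk}F_i\le\binom4i|W|,\qquad \hom(F_i,N)\le\binom4i w|N|.\tag{2}$$
Put $N_W=\ker(F_1\to F_0)$. The associated sheaf $\mathcal N_W$ is locally free, with $H^0_*\mathcal N_W=N_W$, $H^1_*\mathcal N_W=W$ and $H^2_*\mathcal N_W=0$.

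### b) Curves and strata

A *curve* is a locally Cohen–Macaulay subscheme of $\mathbf P^3$ of pure dimension one. We write $s(C)$ for the least degree of a surface containing $C$. The Rao function is $\rho=h^1_C$. The postulation character is $\gamma=\partial^3(h^0_C-h_R)$. Thus $\gamma(n)=\partial^3h^0_C(n)-1$ for $n\ge0$, and $\gamma(n)=0$ for $n<0$.

The locally closed subscheme $H_{\gamma,\rho}\subset H_{d,g}$ represents families whose cohomology is flat, commutes with base change, and has the given ranks [MDP, VI].

Let $\widehat E_\rho$ be the affine scheme of $R$-module structures on $\bigoplus k^{\rho(n)}$. Consider curves of $H_{\gamma,\rho}$ equipped with a homogeneous basis of their Rao module. The map sending such a curve to its module in $\widehat E_\rho$ is smooth, with irreducible fibres [MDP, VII]. In particular the set $H_{\gamma,M}$ of curves with module isomorphic to $M$ is irreducible when it is nonempty.

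For a closed subset $V\subset\widehat E_\rho$ stable under change of basis, let $H_{\gamma,V}$ be the set of curves of $H_{\gamma,\rho}$ whose module lies in $V$. Every irreducible component of $H_{\gamma,\rho}$ has this form, with $V$ a component of $\widehat E_\rho$.

### c) Resolutions

For a vector bundle $\mathcal E$, put $D\mathcal E=\mathcal E^\vee(-4)$. Then $H^i_*D\mathcal E=(H^{3-i}_*\mathcal E)^*$. A curve with Rao module $M$ has resolutions of type N and of type E [MDP, II]:
$$0\to\mathcal P\xrightarrow{\ \varphi\ }\mathcal N_M\oplus\mathcal L\to\mathcal J_C\to0,\tag{N}$$
$$0\to D(\mathcal N_{M^*}\oplus\mathcal L)\xrightarrow{D\varphi}D\mathcal P\to\mathcal J_C\to0.\tag{E}$$
The data $P,L,\varphi$ are different in the two cases. In each case $\varphi\in\operatorname{Hom}(P,N_W\oplus L)$, where $W=M$ or $W=M^*$.

In case (N) the cokernel of $\varphi$ is the ideal $I_C$. In case (E), putting $\Omega_C=H^0_*\omega_C=(H^2_*\mathcal J_C)^*$, we have an exact sequence
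$$0\to R(-4)\to P\xrightarrow{\varphi}N_{M^*}\oplus L\to\Omega_C\to0.\tag{3}$$

### d) Biliaison

Let $e:\mathbf Z\to\mathbf N$ have finite support. We say that $C'$ *lies $e$ above* $C$ if
$$M_{C'}\simeq M_C(-|e|),\qquad \partial^3h^0_{C'}(n)=\partial^3h^0_C(n-|e|)+e(n).\tag{4}$$

A basic double link replaces $I_C$ by $\ell I_C+(f)$, where $f\in I_C$ has degree $n\ge s(C)$ and $\ell$ is a linear form not dividing $f$. The new curve lies $\delta_n$ above $C$, where $\delta_n$ is the indicator function of $n$. Its initial degree is $\min(s(C)+1,n)$.

Consider a sequence of $h$ basic double links, and express all degrees in the grading of the last curve. The initial degree starts at $\sigma=s(C)+h$. When the current initial degree is $s$, a link may be made at any level $n\ge s-1$, and it replaces $s$ by $\min(s,n)$. Therefore a function $e$ with $|e|=h$ is realized by such a sequence exactly when
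$$\operatorname{supp}e\cap(-\infty,\sigma)=[s',\sigma)\quad\text{for some }s'\le\sigma.\tag{5}$$
The last curve then has initial degree $s'$.

We use the Lazarsfeld–Rao property in the following form ([MDP, IV], [BBM]). A biliaison class with nonzero Rao module contains a minimal curve $C_{\min}$, which has a resolution (N) with $\mathcal L=0$. Every curve $C_0$ of the class has the cohomology and Rao module of a curve obtained from $C_{\min}$ by basic double links.

**Definition 0.1** (cf. Nollet [N]). Suppose that $C_0$ lies $\eta$ above $C_{\min}$, and put $\sigma=s(C_{\min})+|\eta|$. Define
$$\theta(n)=\begin{cases}\eta(n)-1&\text{if }s(C_0)\le n<\sigma,\\ \eta(n)&\text{otherwise.}\end{cases}$$

This function is nonnegative and vanishes below $s(C_0)$. It depends only on the postulation and the Rao module of $C_0$.

**Lemma 0.2.** *If $0\le r\le\theta$, then $C_0$ lies $r$ above a curve $C'$ with $s(C')+|r|=s(C_0)$.*

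**Proof.** Below $\sigma$, the functions $\eta-r$ and $\eta$ have the same support. Apply (5) to $C_{\min}$ and to the function $n\mapsto(\eta-r)(n+|r|)$. ∎

## 1. The flag condition

We fix two nonempty subsets of the same Hilbert scheme,
$$H_0=H_{\gamma_0,M_0},\qquad H=H_{\gamma,V},$$
with $M_0\ne0$. Their cohomology functions are $h^i_0$ and $h^i$, and their Rao functions are $\rho_0$ and $\rho$. The *jumps* are $a=h^0_0-h^0$ and $b=h^2_0-h^2$. Constancy of the Euler characteristic gives
$$\rho_0-\rho=a+b.\tag{6}$$

**Definition 1.1.** *Condition (F)* holds if there are submodules $M_1\subset J\subset M_0$ with
$$h_{M_1}=a,\qquad h_{M_0/J}=b,\qquad J/M_1\in V.$$

The next statement is [HMDP, 5.8 and 5.9], with the Hilbert functions made explicit.

**Proposition 1.2.** *If $H_0\cap\overline H\ne\emptyset$, then (F) holds.*

**Proof.** Choose a family over a smooth pointed curve, with special member $C_0\in H_0$ and all other members in $H$. Restrict it to the local ring $A$ of the marked point, with uniformizer $t$. Put $K^i=H^i_*\mathcal J_{\mathcal C}$. There are exact sequences
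$$0\to K^i/tK^i\to H^i_*\mathcal J_{C_0}\to K^{i+1}[t]\to0,$$
where $[t]$ denotes the kernel of $t$. The modules $K^0$ and $K^3$ have no $A$-torsion, and $K^i_n$ has rank $h^i(n)$. It follows that $a=h_{K^1[t]}$ and $b=h_{K^2[t]}$.

Let $K^1_\tau$ be the $A$-torsion submodule of $K^1$. Put $J=K^1/tK^1$ and $M_1=K^1_\tau/tK^1_\tau$. Then $M_0/J=K^2[t]$, and $M_1$ has the same Hilbert function as $K^1[t]$. Finally, $J/M_1$ is the special fibre of the $A$-free module $K^1/K^1_\tau$. The generic fibre of this module lies in the closed set $V$, so $J/M_1\in V$. ∎

## 2. Two ways of deforming a curve

### a) Families of sheaves

In this section $U=\operatorname{Spec}A$ is an open neighbourhood of $0$ in $\operatorname{Spec}k[t]$, which we shrink as needed. A *family* is a coherent sheaf on $\mathbf P^3_U$, flat over $U$. If a map of families is injective on the fibre at $0$, then after shrinking $U$ it is injective on every fibre, and its cokernel is a family. A *curve sheaf* is a sheaf of the form $\mathcal J_C(m)$.

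**Lemma 2.1.** *Let $\mathcal G$ be a family with $\mathcal G_0\simeq\mathcal J_{C_0}(m)$. After shrinking $U$, we have $\mathcal G\simeq\mathcal J_{\mathcal C}(m)$ for a flat family of curves $\mathcal C$ with special fibre $C_0$.*

**Proof.** By flatness and properness, we may assume that $\mathcal G$ and its fibres have local projective dimension at most one. We may also assume that $\mathcal G$ is invertible outside a closed set whose fibres have dimension at most one. Then $\mathcal G$ and its fibres are torsion-free.

The double dual of $\mathcal G$ is invertible, hence equal to $\mathcal O(m)$. On every fibre, $\mathcal G\to\mathcal O(m)$ is generically an isomorphism, and is therefore injective. Its cokernel is thus flat. The bound on projective dimension shows that the fibres of this cokernel are Cohen–Macaulay of codimension two. ∎

In particular, we may move $\varphi$ along a line in $\operatorname{Hom}(P,N_W\oplus L)$, in either (N) or (E). This does not change the postulation or the Rao module. Hence *a general $\varphi$ defines a curve of $H_{\gamma,M}$, and $C$ is a limit of such curves.*

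Now let $\mathcal A$ be a family, and let $\pi:L\to H^1_*(\mathbf P^3_U,\mathcal A)$ be $R$-linear. It defines an extension
$$0\to\mathcal A\to\mathcal B\xrightarrow{p}\mathcal L_U\to0.$$
Put
$$\mathcal A^\pi=\ker\big((p,-t):\mathcal B\oplus\mathcal L_U\to\mathcal L_U\big).$$
This is the extension of $\mathcal L_U$ by $\mathcal A$ with class $t\pi$. It is a family, and its fibre at $0$ is $\mathcal A_0\oplus\mathcal L$.

**Lemma 2.2.** *Let $(g,u):\mathcal P\to\mathcal A_0\oplus\mathcal L$ be a map. Suppose that $g$ lifts to $\mathcal A$ and that $\pi u=0$. Then $(g,u)$ lifts to a map $\mathcal P_U\to\mathcal A^\pi$.*

**Proof.** Since $\pi u=0$, the map $u$ lifts to $\tilde u:\mathcal P_U\to\mathcal B$. If $\tilde g$ lifts $g$, take $(\tilde g+t\tilde u,u)$. ∎

### b) Killing a submodule

**Proposition 2.3.** *In the situation of 2.2, suppose that $(g,u)$ is injective with cokernel $\mathcal J_{C_0}$, and that the numbers $h^0\mathcal A_t(n)$ do not depend on $t$. Let $\pi_t:L\to H^1_*\mathcal A_t$ be the restriction of $\pi$. Then $C_0$ is the special fibre of a family of curves such that, for $t\ne0$,*
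$$M_{C_t}=\operatorname{coker}\pi_t,\qquad h^0_{C_t}=h^0_{C_0}-h_{\operatorname{im}\pi_t}.$$

**Proof.** Apply 2.1 to the cokernel of $\mathcal P_U\to\mathcal A^\pi$. For $t\ne0$ there is an exact sequence
$$0\to H^0_*\mathcal A_t\to H^0_*\mathcal A^\pi_t\to L\xrightarrow{t\pi_t}H^1_*\mathcal A_t\to H^1_*\mathcal A^\pi_t\to0.$$
Dividing by $\mathcal P$ leaves $H^1_*$ unchanged, and lowers $h^0$ by $h_P$ on every fibre. ∎

### c) Killing a quotient

**Proposition 2.4.** *Let $\mathcal N$ be a bundle with $H^1_*\mathcal N=M_0^*$ and $H^2_*\mathcal N=0$. Let $\varphi=(g,u):\mathcal P\to\mathcal N\oplus\mathcal L$ be such that $D\varphi$ is injective, with cokernel a curve sheaf $\mathcal G_0$. Let $\pi:L\to M_0^*$ satisfy $\pi u=0$, and let $J\subset M_0$ be the orthogonal of its image.*

*Then $\mathcal G_0$ is the special fibre of a family $\mathcal G$ of curve sheaves with the following properties:*

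1. *The numbers $h^0\mathcal G_t(n)$ are constant, and all sections of $\mathcal G_0(n)$ lift to $\mathcal G(n)$.*
2. *We have $H^1_*\mathcal G=J\otimes_kA$. For $t\ne0$ we have $H^1_*\mathcal G_t=J$, and the restriction map is evaluation at $t$.*

**Proof.** Lift $\varphi$ to $(\mathcal N_U)^\pi$ by 2.2. Put $\mathcal E=D((\mathcal N_U)^\pi)$, and let $\mathcal G$ be the cokernel of the dual map $\mathcal E\to D\mathcal P_U$. By 2.1 it is a family of curve sheaves. We have an extension
$$0\to D\mathcal L_U\to\mathcal E\to D\mathcal N_U\to0.$$
It shows that $H^1_*\mathcal E_t=0$ and that $h^0\mathcal E_t(n)$ is constant. Thus every section of $\mathcal G_t(n)$ comes from $D\mathcal P(n)$, and assertion 1 follows.

By Serre duality, the connecting map $H^2_*D\mathcal N_U\to H^3_*D\mathcal L_U$ is, up to sign,
$$t\pi^*:M_0\otimes A\to L^*\otimes A.$$
Its kernel is $H^2_*\mathcal E=H^1_*\mathcal G$. The same computation holds on each fibre, which proves assertion 2. ∎

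## 3. Weak adherence

### a) Triangular matrices of relations

Let $N$ be a module of finite length. We denote by $c_N$ the Hilbert function of $N/(x,y)N$, where $x=y=0$ is a general line. Clearly $c_N\le h_N$.

**Lemma 3.1.** *Let $\Lambda$ be the line $x=y=0$, and let $B\subset\Lambda$ be a finite set. Let $n_1,\dots,n_q$ be the degrees of a homogeneous basis of $N/(x,y)N$, and put $L=\bigoplus R(-n_i)$. There are a surjection $\pi:L\to N$ and a map $u:L(-1)\to L$, with $\pi u=0$, such that:*

1. *On $\Lambda$, the form $\det u$ vanishes at exactly $q$ points $p_1,\dots,p_q$. They lie outside $B$, and $u$ has corank one at each of them.*
2. *For $m>\max n_i$, the elements of degree $m$ of $\ker\pi$ generate $\mathcal L(m)$ at every point of $\Lambda$.*

**Proof.** Lift the basis to $N$. This defines $\pi$, which is surjective by Nakayama's lemma. Let $(e_i)$ be the basis of $L$.

For a linear form $\ell$, express $\ell\pi(e_i)$ in the given basis of $N/(x,y)N$. We obtain an element $\sigma_i(\ell)\in\ker\pi$ of degree $n_i+1$ with
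$$\sigma_i(\ell)\equiv\ell e_i-\sum_{n_j=n_i+1}c_{ij}e_j\pmod{(x,y)L},\qquad c_{ij}\in k.$$
On $\Lambda$, the matrix with columns $\sigma_1(\ell_1),\dots,\sigma_q(\ell_q)$ is triangular, with diagonal $\ell_1,\dots,\ell_q$.

For assertion 1, choose the $\ell_i$ to cut $\Lambda$ at distinct points outside $B$. For assertion 2 at a point $p$, choose $\ell$ with $\ell(p)\ne0$ and use the elements $\ell^{m-n_i-1}\sigma_i(\ell)$. ∎

The next lemma is a form of Schwartau's liaison addition [S].

**Lemma 3.2.** *Let $\mathcal I$ be a curve sheaf with $H^1_*\mathcal I\ne0$. Let $u:\mathcal L(-1)\to\mathcal L$ be a map whose determinant vanishes on $\Lambda$ only at $p_1,\dots,p_q$. Let*
$$f:\mathcal O(-s)\to\mathcal I,\qquad v:\mathcal L(-1)\to\mathcal O(-s)$$
*be maps. Suppose that, at each $p_i$, the section $f$ generates $\mathcal I$ and $(v,u)$ is injective on the fibre.*

*Then $(fv,u):\mathcal L(-1)\to\mathcal I\oplus\mathcal L$ is injective, and its cokernel $\mathcal G$ is a curve sheaf. It satisfies*
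$$H^1_*\mathcal G=H^1_*\mathcal I,\qquad c_1\mathcal G=c_1\mathcal I+\operatorname{rk}L,\qquad \partial^3h^0\mathcal G(n)=\partial^3h^0\mathcal I(n)+\partial^4h_L(n).$$
*Moreover, $f$ generates $\mathcal G$ at the general point of $\Lambda$.*

**Proof.** The map is injective because $u$ is. So $\mathcal G$ has rank one and local projective dimension at most one, and the three formulas follow from the defining sequence.

Outside the surface $\det u=0$, the map $\mathcal I\to\mathcal G$ is an isomorphism. This gives the last assertion. Every component of that surface meets $\Lambda$, so it contains some $p_i$, and $\mathcal G$ is invertible at $p_i$. Hence $\mathcal G$ is invertible in codimension one.

It follows that $\mathcal G$ is torsion-free, and is a twisted ideal sheaf of a Cohen–Macaulay subscheme of codimension two. This subscheme is nonempty, since $H^1_*\mathcal G\ne0$. ∎

### b) Construction of the families

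**Proposition 3.3.** *Let $M_1\subset J\subset M_0$ be submodules, and put $Q=M_0/J$. Define*
$$r_1(n)=c_{M_1}(n),\qquad r_2(n)=c_{Q^*}(3-n),\qquad r=r_1+r_2.$$
*Let $C'$ be a curve with $M_{C'}(-|r|)\simeq M_0$, and put $s=s(C')+|r|$. Assume that $r_1$ vanishes below $s-1$ and that $r_2$ vanishes below $s$.*

*Then there is a family of curves whose special fibre lies $r$ above $C'$, whose other fibres have Rao module $J/M_1$, and whose jumps are $h_{M_1}$ and $h_Q$.*

**Proof.** Put $\mathcal I=\mathcal J_{C'}(-|r|)$, and choose a nonzero map $f:\mathcal O(-s)\to\mathcal I$. Choose a general line $\Lambda$. Then $f$ generates $\mathcal I$ at all points of $\Lambda$ outside a finite set $B$.

*First step: killing $Q$.* If $Q=0$, let $\mathcal G$ be the constant family $\mathcal I_U$ and pass to the second step. Otherwise apply 3.1 to $Q^*\subset M_0^*$, obtaining $L$, $\pi$, $u$ and the points $p_i$.

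The hypothesis on $r_2$ says that $4-s>\max n_i$. By 3.1(2), a general element $z\in\ker\pi$ of degree $4-s$ lies outside the image of $u$ at every $p_i$. Regard $z$ as a map $\mathcal O(s-4)\to\mathcal L$. Lemma 3.2 then applies to
$$Du:D\mathcal L\to(D\mathcal L)(1)=\bigoplus\mathcal O(n_i-3),\qquad v=Dz:D\mathcal L\to\mathcal O(-s).$$
It gives a curve sheaf $\mathcal G_0$, for which $\partial^3h^0$ exceeds that of $\mathcal I$ by $r_2$.

Take a resolution of type E,
$$0\to\mathcal E\xrightarrow{\iota}\mathcal F\to\mathcal I\to0.$$
Since $H^1_*\mathcal E=0$, the section $f$ lifts to $\tilde f:\mathcal O(-s)\to\mathcal F$. Then $\mathcal G_0$ is the cokernel of the injective map
$$\begin{pmatrix}\iota&\tilde f\circ Dz\\0&Du\end{pmatrix}:\ \mathcal E\oplus D\mathcal L\to\mathcal F\oplus(D\mathcal L)(1).$$
This map is $D\varphi$ for a map
$$\varphi:D\mathcal F\oplus\mathcal L(-1)\to D\mathcal E\oplus\mathcal L.$$
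The component of $\varphi$ in $\mathcal L$ is $(z\circ D\tilde f,\ u)$, and it is killed by $\pi$. Proposition 2.4 gives a family $\mathcal G$ with constant $h^0$ and with $H^1_*\mathcal G=J\otimes A$.

*Second step: killing $M_1$.* If $M_1=0$ we are done. Otherwise, note that $f$ still generates $\mathcal G_0$ at all but finitely many points of $\Lambda$. Apply 3.1 to $M_1$, avoiding these points. We obtain $L'=\bigoplus R(-n'_i)$, maps $\pi'$ and $u'$, and points $p'_i$.

The hypothesis on $r_1$ gives $n'_i+1-s\ge0$ for all $i$. Hence a general map $v':\mathcal L'(-1)\to\mathcal O(-s)$ is nonzero on the kernel of $u'$ at each $p'_i$. By 3.2, the cokernel of
$$(fv',u'):\mathcal L'(-1)\to\mathcal G_0\oplus\mathcal L'$$
is a curve sheaf. Its first Chern class is zero, so it is $\mathcal J_{C_0}$ for a curve $C_0$ lying $r$ above $C'$.

The map $fv'$ lifts to $\mathcal G$ by 2.4(1). Apply 2.3 with $\mathcal A=\mathcal G$ and with the map
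$$L'\xrightarrow{\pi'}M_1\subset J\otimes A=H^1_*\mathcal G.$$
For $t\neq0$ the resulting curve has Rao module $J/M_1$, and $h^0$ has dropped by $h_{M_1}$. By (6), $h^2$ has dropped by $h_Q$. ∎

### c) The criterion

We return to $H_0=H_{\gamma_0,M_0}$ and $H=H_{\gamma,V}$. Let $\theta$ be the function 0.1 of the curves of $H_0$.

**Theorem 3.4.** *Suppose that $a(n)+b(n-3)\le\theta(n)$ for all $n$. Then $H_0\cap\overline H\ne\emptyset$ if and only if (F) holds.*

*More generally, without this hypothesis, $H_0$ meets $\overline H$ whenever some flag as in (F) satisfies*
$$c_{M_1}(n)+c_{(M_0/J)^*}(3-n)\le\theta(n)\quad\text{for all }n.$$

**Proof.** Necessity is 1.2. For a flag as in (F), the function $r$ of 3.3 satisfies $r(n)\le a(n)+b(n-3)$. So it suffices to prove the second assertion, in which $r\le\theta$.

Let $C'$ be given by 0.2. Then $s(C')+|r|$ is the initial degree of the curves of $H_0$. Below this degree $\theta$ vanishes, and so does $r$. Hence 3.3 applies.

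By (4), the special fibre of the resulting family has character $\gamma_0$ and module $M_0$. The other fibres have postulation $h^0_0-a=h^0$ and module $J/M_1\in V$. They therefore belong to $H$. ∎

**Corollary 3.5.** *Let $H'_0$ be an irreducible component of $H_{\gamma_0,\rho_0}$, with $\rho_0\neq 0$. Let $H=H_{\gamma,V}$ be an irreducible component of $H_{\gamma,\rho}$. Suppose that*
$$\gamma_0(n)\ge7|\rho_0|\quad\text{whenever }a(n)+b(n-3)\ne0.$$
*Then $H'_0\cap\overline H\ne\emptyset$ if and only if the Rao module of some curve of $H'_0$ satisfies (F).*

**Proof.** Necessity is 1.2. Conversely, suppose that the module $M_0$ of a curve of $H'_0$ satisfies (F). By §0.b we have $H_{\gamma_0,M_0}\subset H'_0$.

The twisted ideal sheaf of the minimal curve is a quotient $\mathcal N_{M_0}/\mathcal P$. Its function $\partial^3h^0$ is therefore at most
$$\partial^3(h_{F_2}-h_{F_3}+h_{F_4})\le\operatorname{rk}F_2\le6|\rho_0|.$$
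Here we use $\partial^3h_{F_4}\le\partial^3h_{F_3}$, which holds because $F_4\to F_3$ is injective.

Now suppose that $a(n)+b(n-3)\ne0$. By (4),
$$\theta(n)\ge\eta(n)-1\ge\gamma_0(n)-6|\rho_0|\ge|\rho_0|\ge a(n)+b(n-3).$$
Apply 3.4. ∎

### d) The criterion up to biliaison

Let $e\ge0$ have finite support. Define $H_0[e]$ and $H[e]$ by changing the postulation according to (4), and replacing $M_0$ and $V$ by $M_0(-|e|)$ and $V(-|e|)$. The jumps are simply translated, so (F) is unaffected.

**Theorem 3.6.** *The following conditions are equivalent:*

*i) Condition (F) holds.*

*ii) For some $e$, the set $H_0[e]$ meets the closure of $H[e]$.*

*iii) For some $e$, there is a family of smooth connected curves with special member in $H_0[e]$ and general member in $H[e]$.*

*If they hold, and $b(m)=0$ for $m<s(C_0)-3$, where $C_0\in H_0$, then one can take $|e|\le|\rho_0|-|\rho|$ in ii).*

**Proof.** Clearly iii) implies ii), and ii) implies i) by 1.2.

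Assume i), and choose $C_0\in H_0$. The function $a$ vanishes below $s(C_0)$. If $b$ satisfies the stated condition, apply 3.3 with $C'=C_0$ and with the flag shifted by $-|r|$. This gives ii), with
$$|e|=|r|\le|a|+|b|=|\rho_0|-|\rho|.$$
In general, first make basic double links on surfaces of least degree. These move the Rao module to the right without changing the initial degree, so the condition on $b$ eventually holds.

It remains to deduce iii). Let $\mathcal C$ be the family just constructed. By [HMDP, 3.1], after shrinking the base, it has a resolution
$$0\to\bigoplus_{i=1}^p\mathcal O(-m_i)\to\mathcal N\to\mathcal J_{\mathcal C}\to0$$
with $\mathcal N$ locally free of rank $p+1$.

For $m\gg0$, the dependency locus of $p$ general sections of $\mathcal N_0(m)$ is a smooth curve ([Kl]; see also [R]). It is connected, since its Rao module vanishes in degree $0$ when $m$ is large. For $m\gg0$ these sections also lift to $\mathcal N(m)$. By 2.1 they define a family of curves, which are smooth and connected near the special fibre.

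Each new fibre lies $e'$ above the corresponding old one, for the same function $e'$. Up to translation, $e'$ is the sum of the indicator functions of the intervals $[m_i,m)$. This proves iii). ∎

## 4. Adherence and irreducible components

For a curve $C$ and a module $N$ of finite length, put
$$\alpha(N)=\sum_nh_N(n)\,\partial^4h^0_C(n),\qquad \beta(N)=\sum_nh_N(n)\,\partial^4h^2_C(n+4).$$
Since $h_{\Omega_C}(n)=h^2_C(-n)$, we also have
$$\beta(N)=\sum_nh_{N^*}(n)\,\partial^4h_{\Omega_C}(n).$$

### a) Counting homomorphisms

Consider a resolution (N) or (E) of $C$, with $W=M_C$ or $W=M_C^*$ respectively. Let $w\ge1$ be an upper bound for $h_W$. Write $\varphi=(g,u):P\to N_W\oplus L$, and put
$$\lambda(N)=\hom(L,N)-\hom(P,N).$$
Put $\chi(N)=\alpha(N)$ in case (N), and $\chi(N)=\beta(N^*)$ in case (E). By (1) and (3),
$$\chi(N)=\lambda(N)+\hom(F_2,N)-\hom(F_3,N)+\hom(F_4,N)+\varepsilon\, h_N(4),$$
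where $\varepsilon=0$ in case (N) and $\varepsilon=1$ in case (E).

Since $N_W$ is a quotient of $F_2$, the bounds (2) give
$$\lambda(N)\ge\chi(N)-8w|N|,\qquad \lambda(N)+\hom(N_W,N)\le\chi(N)+4w|N|.\tag{7}$$

The following dimension count is modelled on those used for general representations of quivers [Sc].

**Lemma 4.1.**

1. *Let $N\subset W$ satisfy $\chi(N)>8w|N|$. Then, for every $\varphi$, there is a nonzero map $\pi:L\to N$ with $\pi u=0$.*
2. *Let $N\subset W$ be such that $\chi(N')>9w|N'|$ for every nonzero quotient $N'$ of $N$. Then, for general $\varphi$, there is a surjection $\pi:L\to N$ with $\pi u=0$.*
3. *Let $c\ne0$ be the Hilbert function of a submodule $N\subset W$ with $\chi(N)\le-5w|N|$. Then, for general $\varphi$, no map $\operatorname{coker}\varphi\to W$ has an image with Hilbert function $c$.*

**Proof.** The maps $\pi:L\to N$ with $\pi u=0$ form a vector space of dimension at least $\lambda(N)$. With (7), this proves assertion 1.

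For the other assertions, let $B$ be a finitely generated module and $W'$ a module of finite length. Let $S_c$ be the set of maps $B\to W'$ whose image has Hilbert function $c$. Sending a map to its image, a point of a product of Grassmannians, gives
$$\dim S_c\le\sum_nc(n)\big(h_{W'}(n)-c(n)\big)+\max\hom(B,N'').$$
The maximum is taken over the submodules $N''\subset W'$ with Hilbert function $c$.

Fix $f\in S_c$, with image $N''$. Since $P$ is free, the equation $f\psi=0$ imposes exactly $\hom(P,N'')$ linear conditions on $\psi\in\operatorname{Hom}(P,B)$. Hence, for general $\psi$, the set $\{f\in S_c:f\psi=0\}$ is empty or has dimension at most
$$\sum_nc(n)\big(h_{W'}(n)-c(n)\big)+\max\big(\hom(B,N'')-\hom(P,N'')\big).\tag{8}$$

For assertion 2, take $B=L$ and $W'=N$. If $N''$ is a proper submodule of $N$, the bound (8) is at most $w|N/N''|+\lambda(N'')$. By (7) and the hypothesis, $\lambda(N/N'')>w|N/N''|$. So (8) is smaller than $\lambda(N)$. The non-surjective solutions of $\pi u=0$ therefore do not fill the space of solutions.

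For assertion 3, take $B=N_W\oplus L$ and $W'=W$. By (7), the bound (8) is at most
$$w|N|+\chi(N)+4w|N|\le0.$$
The set in question consists of nonzero maps and is stable under nonzero scalars. It must therefore be empty. ∎

### b) Adherence

In this subsection $\alpha$ and $\beta$ are those of the curves of $H_0$, and $w=\max\rho_0$.

**Theorem 4.2.** *Let $M_1\subset J\subset M_0$ be a flag as in (F). Suppose that*

- *$\alpha(N)>9w|N|$ for every nonzero quotient $N$ of $M_1$;*
- *$\beta(Q)>9w|Q|$ for every nonzero submodule $Q$ of $M_0/J$.*

*Then $H_0\subset\overline H$.*

**Proof.** Let $C_0\in H_0$, and take a resolution (E) of $C_0$. Apply 4.1(2) to $(M_0/J)^*\subset M_0^*$. By 2.4, the curve defined by a general $\varphi$ is a limit of curves of $H_{\gamma_0,J}$. By the remark following 2.1, so is $C_0$.

Now take any curve of $H_{\gamma_0,J}$, with a resolution (N). Its form $\alpha$ is the same as before, and $h_J\le w$. Apply 4.1(2) to $M_1\subset J$, and then 2.3 to the constant family $\mathcal A=(\mathcal N_J)_U$. The same argument shows that this curve is a limit of curves of $H_{\gamma,J/M_1}\subset H$. ∎

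**Corollary 4.3.** *Suppose that $\partial^4h^0_0(n)>9w$ whenever $a(n)\ne0$, and that $\partial^4h^2_0(n+4)>9w$ whenever $b(n)\ne0$. Then*
$$H_0\subset\overline H\iff H_0\cap\overline H\ne\emptyset\iff\text{(F)}.$$

**Proof.** Every flag as in (F) satisfies the hypotheses of 4.2. Combine this with 1.2. ∎

### c) Components

**Theorem 4.4.** *Let $M\ne0$ have Hilbert function $\rho$, put $w=\max\rho$, and suppose that $H_{\gamma,M}$ is nonempty.*

*1) Suppose that $M$ has a submodule $N$ with $\alpha(N)>8w|N|$, or a quotient $Q$ with $\beta(Q)>8w|Q|$. Then every curve of $H_{\gamma,M}$ is a limit of curves with a shorter Rao module.*

*2) Suppose that $\alpha(N)\le-5w|N|$ for every nonzero submodule $N$ of $M$, and that $\beta(Q)\le-5w|Q|$ for every nonzero quotient $Q$. Then $H_{\gamma,\rho}$ is an open subscheme of $H_{d,g}$ near the general curve of $H_{\gamma,M}$.*

*In 2) it suffices to test the submodules supported in degrees where $h^0_C\ne0$, and the quotients supported in degrees where $h^2_C\ne0$.*

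**Proof.** Assertion 1) follows from 4.1(1), together with 2.3 for a submodule and 2.4 for a quotient.

For 2), apply 4.1(3) to a resolution (N), and to each possible Hilbert function of the image of a map $I_C\to M$. We obtain a curve of $H_{\gamma,M}$ with $\operatorname{Hom}(I_C,M)=0$. In the same way, (E) gives a curve with $\operatorname{Hom}(\Omega_C,M^*)=0$.

Both conditions are open on $H_{\gamma,\rho}$, and $H_{\gamma,M}$ is irreducible. So its general curve $C$ satisfies
$$\operatorname{Hom}(H^i_*\mathcal J_C,H^{i+1}_*\mathcal J_C)=0\qquad(i=0,1).\tag{9}$$

Condition (9) implies the conclusion (compare [K1]). We include the argument. Let $\mathcal C$ be a deformation of $C$ over an Artinian local $k$-algebra $A$ with residue field $k$. We claim that, for every finite $A$-module $B$, the $R$-module $H^i_*(\mathcal J_{\mathcal C}\otimes B)$ has a filtration by $\operatorname{length}B$ copies of $H^i_*\mathcal J_C$.

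Argue by induction, using a sequence $0\to k\to B\to B'\to0$. Consider the connecting maps
$$H^i_*(\mathcal J_{\mathcal C}\otimes B')\to H^{i+1}_*\mathcal J_C.$$
For $i=0,1$ they vanish by (9) and the induction hypothesis. For $i=2$ the map vanishes because $H^3_*(\mathcal J_{\mathcal C}\otimes B)=H^3_*\mathcal O_{\mathbf P^3}\otimes_kB$ is exact in $B$. This proves the claim.

The lengths of the groups $H^i(\mathcal J_{\mathcal C}(n)\otimes B)$ are thus additive in $B$, so these functors are exact. Hence the cohomology of $\mathcal C$ is flat and commutes with base change. The locally closed subscheme $H_{\gamma,\rho}$ therefore contains every infinitesimal neighbourhood of $C$, and is open near $C$. ∎

**Corollary 4.5.** *Let $H=H_{\gamma,V}$ be an irreducible component of $H_{\gamma,\rho}$, where $V$ is a component of $\widehat E_\rho$.*

*If the module of its general curve satisfies 4.4(1), then $\overline H$ is not a component of $H_{d,g}$.*

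*If that module satisfies 4.4(2), then $\overline H$ is a component of $H_{d,g}$. In this case $H_{d,g}$ is generically reduced along $\overline H$ if and only if $\widehat E_\rho$ is generically reduced along $V$.*

**Proof.** In the first case, $H$ lies in the closure of a component of another stratum, since there are finitely many such components. In the second case, use 4.4(2) and the smoothness recalled in §0.b. ∎

**Remark 4.6.** Fix a module $M$. The postulation enters these criteria only through the values of $\partial^4h^0_C$ on a finite interval around the support of the shifted module. By (4) and (5), these values can be prescribed arbitrarily: choose $e$ positive on a long interval, with the required differences. The cases left undecided by 4.4 lie within bounded distance of finitely many hyperplanes in this space of values.

## 5. Examples

**Example 5.1.** Proposition 3.3 recovers the two specializations in $H_{6,3}$ described in the introduction of [HMDP].

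For the first, take $C'$ a rational quartic and $M_1=M_0=k(-2)$. Then $r=\delta_2$. The special curve has the cohomology of a curve of bidegree $(4,2)$ on a quadric.

For the second, take $C'$ a pair of skew lines, $M_0=k(-1)$ and $J=0$. Then $r=\delta_4$. The special curve has the cohomology of a plane quartic with two lines attached.

**Example 5.2.** One biliaison can kill a module of any length. Let $C'$ be the disjoint union of a line and a plane curve of degree $l$, with Rao module $R/(X,Y,Z,T^l)$. Take $M_0=M_{C'}(-1)$ and $J=0$.

The quotient of $M_0^*$ by a general linear form is one-dimensional, in degree $-l$. Hence $r=\delta_{l+3}$, while $s=3$. Proposition 3.3 gives a curve of degree $2l+4$ and genus $l^2+l+1$, with Rao module of length $l$. It is a limit of arithmetically Cohen–Macaulay curves with the same postulation.

**Example 5.3.** Let $\rho$ equal $1$ in degrees $m,m+1,m+2$, where $m\ge1$, and $0$ elsewhere. Then $\widehat E_\rho$ is the integral scheme of $2\times4$ matrices of rank at most one. In suitable coordinates its general module is $(R/(X,Y,Z,T^3))(-m)$.

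For $j=1,2,3$, this module has a unique submodule $N_j$ and a unique quotient $Q_j$ of length $j$. Using $\partial^3h^2_C=\partial^3\rho-\gamma$, we find
$$\alpha(N_j)=\gamma(m+2)-\gamma(m+2-j),\qquad \beta(Q_j)=\gamma(m+3)-\gamma(m+3+j)+\epsilon_j,$$
where $(\epsilon_1,\epsilon_2,\epsilon_3)=(3,0,1)$.

Suppose that $H_{\gamma,\rho}$ is nonempty. If both numbers are at most $-5j$ for every $j$, its closure is a generically reduced component of $H_{d,g}$. If one of them exceeds $8j$ for some $j$, its closure is not a component. Roughly speaking, the stratum gives a component when $\gamma$ has a valley at $m+2$ and $m+3$.

**Example 5.4.** Condition (F) alone does not imply weak adherence. We use the thick $4$-lines of Nollet and Schlesinger [NS] in $H_{4,-3}$.

Let $\Lambda$ be the line $X=Y=0$, and put $S=k[Z,T]$. Three general quartics $f_1,f_2,f_3\in S$ define a surjection $\mathcal J_\Lambda^2\to\mathcal O_\Lambda(2)$. Its kernel defines a curve with Rao module
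$$M=(S/(f_1,f_2,f_3))(2).$$
Let $\gamma$ be the character of this curve, let $V$ be the orbit closure of $M$, and put $H=H_{\gamma,V}$.

Let $f'\in S$ be a general quintic. It lies in $(f_1,f_2,f_3)$. Let $H_0$ be the set of extremal curves with module
$$M_0=(S/(f_1,Tf'))(3).$$
Such curves exist, and they lie on two independent quadrics [HLS, §2].

The jumps are $a=(2,3,2,1)$ in degrees $2,\dots,5$, and $b=(1,1,1,1)$ in degrees $-3,\dots,0$. Put
$$J=TM_0\simeq(S/(f_1,f'))(2).$$
The quotient $M_0/J$ has Hilbert function $b$. The module $J$ maps onto $M$, with a kernel of Hilbert function $a$. So (F) holds.

On the other hand, let $C\in H_{\gamma,M}$. The generator of $M$ is a section of $\mathcal O_C(-2)$ killed by $X$ and $Y$. It generates an ideal $\mathcal O_\Lambda(2)\subset\mathcal O_C$. The subscheme $C''$ defined by this ideal has Hilbert polynomial $3n+1$ and satisfies $H^1_*\mathcal J_{C''}=0$. It is therefore defined by the minors of a $3\times2$ matrix of linear forms.

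The images of these three quadrics in $H^0\mathcal O_\Lambda(4)$ span $\langle f_1,f_2,f_3\rangle$. The $f_i$ have no linear syzygy, so the matrix vanishes on $\Lambda$. Thus $I_{C''}=I_\Lambda^2$. By §0.b, $H_{\gamma,M}$ is dense in $H$. It follows that every curve $C\in\overline H$ satisfies $I_C\subset I_\Lambda^2$.

For such a curve, $\mathcal J_\Lambda^2/\mathcal J_C$ is pure with Hilbert polynomial $n+3$. It is therefore a line bundle of degree $2$ on a line, and cannot be generated by the image of a single quadric. Hence $h^0\mathcal J_C(2)\le1$, and $H_0\cap\overline H=\emptyset$.

Here $\theta=0$. The same is true of the specialization in $H_{4,0}$ constructed in [HMDP, §5], which does exist. So both outcomes occur outside the range of Theorem 3.4.
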